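\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Frob}{\mathrm{Frob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform bounds on torsion of abelian varieties and of \'etale cohomology
over maximal cyclotomic, Kummer and abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

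\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field and $K^{\Kum}\supset K(\mu_\infty)$ the field generated
by all roots of all elements of $K$. Let $A_{/K}$ be an abelian variety which has
potential good reduction without supersingular factor at one place, of norm $q$.
We show that $A(K^{\Kum})$ has at most $q^C$ torsion points, where $C$ depends
only on $\dim A$ and $[K:\Q]$. This uniform version of Ribet's theorem needs
neither complex multiplication nor any condition at the other places.
We prove a similar bound for the odd degree cohomology of any smooth projective
variety. If $[K:\Q]$ is odd and $A$ is potentially ordinary above one prime,
we also obtain a uniform bound over the maximal abelian extension of $K$.
\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $d$ and $A$ an abelian variety of dimension
$g$ over $K$. For a finite place $v$ of $K$, let $q_v$ be the order of its residue
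field. One place $v$ of potential good reduction suffices to bound $A(K)_{\tor}$
in terms of $g$, $d$ and $q_v$ (cf.\ \cite{CX}). We look for bounds of the same
kind over
$$
K^{\cyc}:=K(\mu_\infty),\qquad K^{\Kum}:=K(\sqrt[n]{a}\mid a\in K^\times,\ n\ge 1)
$$
and over the maximal abelian extension $K^{\ab}$. Such bounds are not local
statements, since already $A(K_v(\mu_\infty))_{\tor}$ is infinite.

Finiteness over these fields is well understood. Ribet \cite[Appendix]{KL} proved
that $A(K^{\cyc})_{\tor}$ is finite, and R\"ossler and Szamuely \cite{RS} extended
this to cohomology of odd degree. After work of Murotani and Ozeki \cite{MO},
Lombardo and Szamuely \cite{LS} proved the same finiteness over $K^{\Kum}$.
The field $K^{\ab}$ was treated by Zarhin \cite{Za}.

Less is known about bounds. Ozeki \cite{Oz} made the local finiteness theorems of
Imai \cite{Im} and Kubo--Taguchi \cite{KT} explicit in the CM case. He deduced a
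bound for $A(K^{\cyc})_{\tor}$ when $A$ has complex multiplication and good
reduction everywhere. It involves $g$, $d$, the narrow class number of $K$ and the
primes ramified in $K$. He also asked what happens without complex
multiplication. Ozeki and Yoshida \cite{OY} recently described the local torsion
at primes of small ramification, with applications to cyclotomic
$\Z_p$-extensions and to some modular Jacobians.

Our main result is the following.

\begin{theorem}\label{MT}
For all $g,d\ge 1$ there is an effectively computable constant $C=C(g,d)$ with
the following property. Let $A$ be a $g$-dimensional abelian variety over a number
field $K$ of degree $d$. Suppose that $A$ has potential good reduction at a place
$v$, and that the geometric special fiber contains no supersingular elliptic curve
$($for example, it is ordinary$)$. Then
$$
\sharp A(K^{\cyc})_{\tor}\le \sharp A(K^{\Kum})_{\tor}\le q_v^{C}.
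$$
\end{theorem}

The height and the conductor of $A$ do not enter, nor do the discriminant and the
class number of $K$. Every $A$ has infinitely many such places
(Remark \ref{exist}). In some families the place can be chosen in advance.

\begin{corollary}\label{definite}
Let $E$ be a number field and $\ell$ a prime which splits completely in $E$.
Suppose that there is a ring homomorphism
$E\to\Q\otimes\mathrm{End}_{\overline K}A$ such that some embedding
$E\to\overline K$ does not occur in $\mathrm{Lie}\,A_{\overline K}$. Then
$$
\sharp A(K^{\Kum})_{\tor}\le \ell^{\,dC(g,d)}.
$$
\end{corollary}

For example, let $s$ be a prime and let $J$ be the Jacobian of $y^s=f(x)$, where
$f\in K[x]$ is squarefree of degree less than $s$. Then $\sharp J(K^{\Kum})_{\tor}$
is bounded in terms of $s$ and $d$ alone. The corollary also covers the CM case
with no assumption on the reduction. There one can take $E$ from a finite list
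depending only on $g$ and $d$, by the theorem of Orr and Skorobogatov \cite{OS}.

Our method applies in any odd degree. We call a place $v$ {\it admissible} for
$(X,i)$ if $X$ has good reduction at $v$ and no eigenvalue of the geometric
Frobenius on $H^i$ is $q_v^{i/2}$ times a root of unity.

\begin{theorem}\label{MT:coh}
Let $X$ be a smooth, geometrically connected projective variety of dimension $n$
and degree $\delta$ over a number field $K$ of degree $d$. Let $i$ be odd, and let
$v,v'$ be admissible places for $(X,i)$ of different residue characteristics. Then
$$
\sharp H^i_{\text{\rm \'et}}(X_{\overline K},\Q/\Z)^{G_{K^{\Kum}}}\le (q_vq_{v'})^{C},
$$
where $C$ depends only on $n$, $\delta$ and $d$.
\end{theorem}

Representations of higher weight are also what allows us to reach $K^{\ab}$.

\begin{theorem}\label{MT:ab}
Let $A$ be a $g$-dimensional abelian variety over a number field $K$ of odd degree
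$d$. Suppose that $A$ has potential good ordinary reduction at all places above a
prime $\ell$. Then
$$
\sharp A(K^{\ab})_{\tor}\le \ell^{\,C},
$$
where $C$ is effectively computable in terms of $g$ and $d$. In particular, every
cyclic isogeny from $A$ defined over $K$ has degree at most $\ell^{\,C}$.
\end{theorem}

The parity condition is needed, as $y^2=x^3-x$ over $\Q(\sqrt{-1})$ with $\ell=5$
shows. For isogenies of prime degree of elliptic curves, bounds depending only on
$d$ were found by Banwait and Derickx \cite{BD} under a condition on the isogeny
character. Konstantinou \cite{Ko} bounds isogenies in any dimension when the Tate
module is locally absolutely irreducible at two places. That condition forces
supersingular reduction, so it is disjoint from ours.

Without any local condition, we reduce the problem for each fixed prime to the
problem over number fields.

\begin{theorem}\label{MT:p}
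For all $g$, $d$ and $p$ there are constants $C$ and $D$ with the following
property. Let $A$ be any $g$-dimensional abelian variety over a number field $K$
of degree $d$. Suppose that $p^n$ kills $B(L)[p^\infty]$ whenever $[L:K]\le D$ and
$B_{/L}$ is isogenous to $A_L$. Then $p^{C(n+1)}$ kills $A(K^{\Kum})[p^\infty]$.
\end{theorem}

Thus the $p$-primary part of the uniform boundedness conjecture, for number fields
of bounded degree, is equivalent to its analogue over $K^{\Kum}$. By \cite{CX}, it
also follows that $\sharp A(K^{\Kum})[p^\infty]$ is bounded in terms of
$g,d,p,q_v$ for {\it any} place $v$ of potential good reduction.

We cannot remove the hypothesis on $v$ from Theorem \ref{MT}. A version allowing
toric reduction would contain the uniform boundedness conjecture. A version
allowing supersingular factors would imply that the class number of
$\Q(\sqrt{-p})$ tends to infinity with $p\equiv 3 \bmod 4$. Indeed, over the
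Hilbert class field of $\Q(\sqrt{-p})$ there is a CM elliptic curve on which the
kernel of $\sqrt{-p}$ consists of cyclotomic points.

Let us describe the proof. In Section 2 we find explicit polynomials which
annihilate every torsion subquotient of a $p$-adic representation on which inertia
acts through the cyclotomic character. For small $p$ this is an integral form of
Tate's computation in \cite{Ta}. For large $p$ we also use Kisin modules. In
Section 3 we show that a bounded power of any Frobenius element acts as an element
of inertia at $p$, modulo a nilpotent ideal. A resultant then kills the module.
Modulo $p$, comparisons of inertia with Frobenius go back to Serre, Mazur and
Momose; see \cite{LV}. Our task is to make the comparison modulo all powers of all
primes, with a loss depending only on the degree.

\vspace{4mm}
\noindent
{\bf Notation :}
We write $G_F$ for the absolute Galois group of a field $F$, and $I_w$ for an
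inertia group at a place $w$. We normalize $v_p$ by $v_p(p)=1$. The $p$-adic
cyclotomic character is denoted by $\chi$ and has Hodge--Tate weight $1$.
Let $V$ be a $\Q_p$-representation of dimension $b$. A {\it torsion subquotient}
of $V$ is a module $T'/T$, where $T\subset T'$ are Galois stable lattices in $V$.
It is generated by $b$ elements over $\Z_p$, and its submodules and quotients are
again torsion subquotients of $V$.

\section{Annihilators of cyclotomic subquotients}

Let $F_0$ be the completion of $\Q_p^{\mathrm{ur}}$, with ring of integers $W$.
Let $F/F_0$ be an extension of degree $e$ and put $F_\infty=F(\mu_{p^\infty})$.
The index of $\Gamma_F:=\chi(G_F)$ in $\Z_p^\times$ divides $e$. We call a
$G_F$-module {\it cyclotomic} if $G_{F_\infty}$ acts trivially on it. In that case
$[x]$ denotes the action of $x\in\Gamma_F$.

Fix $b\ge1$. Let $j\ge 0$ be the least integer with $p^j(p-1)>b$, and set
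$$
t:=1+v_p(2e)+j,\qquad \kappa:=5+v_p(e).
$$
Then $p^t\le 4pbe$, and every element of $1+p^t\Z_p$ is the $p^j$-th power of an
element of $\Gamma_F$.

\begin{lemma}\label{key}
Let $M$ be a finite cyclotomic $\Z_p[G_F]$-module generated by $b$ elements over
$\Z_p$. Let $\lambda\in\Cp^\times$, and let $f\colon M\to\Cp/\lambda\cO_{\Cp}$ be
an equivariant homomorphism. Then $f$ vanishes on $p^\kappa([x]-1)M$ for all
$x\in1+p^t\Z_p$.
\end{lemma}

\begin{proof}
After scaling by a power of $p$, we may assume $0\le v_p(\lambda)<1$. Let $\bar f$
be the composite of $f$ with the projection to
$\Cp/\cO_{\Cp}=\overline F/\cO_{\overline F}$. The kernel of this projection is
killed by $p$. By Ax's theorem \cite{Ax}, if $y\in\overline F$ satisfies
$v_p(\sigma y-y)\ge0$ for all $\sigma\in G_{F_\infty}$, then
$v_p(y-y')\ge -p/(p-1)^2\ge-2$ for some $y'\in F_\infty$. Hence $p^2\bar f$ takes
values in $F_\infty/\cO_{F_\infty}$.

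Put $L=F_0(\mu_{p^\infty})$. Let $(\lambda_i)$ be a basis of $\cO_F$ over
$\cO_{F\cap L}$ and $(\lambda_i^*)$ the dual basis for the trace form. For
$y\in F_\infty$ we have $y=\sum_i\mathrm{Tr}_{F_\infty/L}(\lambda_iy)\lambda_i^*$.
The bound for the different \cite[III, Proposition 13]{Se1} gives
$v_p(\lambda_i^*)\ge-1-v_p(e)$. Therefore the equivariant maps
$$
f_i:=\mathrm{Tr}_{F_\infty/L}(\lambda_i\,p^2\bar f)\colon M\to L/\cO_L
$$
have the property that $f(p^{\kappa-1}z)=0$ whenever all $f_i(z)$ vanish. It
remains to show that $1+p^t\Z_p$ acts trivially on $pf_i(M)$.

We have a Galois stable decomposition
$$
\cO_L=W[\mu_{p^t}]\oplus\bigoplus_{k\ge t}X_k,
$$
where $X_k$ is the $W$-span of the roots of unity of order $p^{k+1}$. The operator
$\sum_{a=0}^{p-1}[1+p^k]^a$ kills $X_k$. Write $1+p^k=y^{p^j}$ with $y\in\Gamma_F$.
Then $[y]$ makes the projection of $f_i(M)$ to $X_k\otimes\Q_p/\Z_p$ into a module
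over $\Z_p[\mu_{p^{j+1}}]$. A finite module over this discrete valuation ring which
is not killed by $p$ needs at least $p^j(p-1)>b$ generators over $\Z_p$. So all
these projections are killed by $p$, and
$pf_i(M)\subset W[\mu_{p^t}]\otimes\Q_p/\Z_p$.
\end{proof}

\begin{proposition}\label{HT}
Let $V$ be a Hodge--Tate representation of $G_F$ with weights $a_1,\dots,a_b$,
counted with multiplicity. Let $M$ be a cyclotomic torsion subquotient of $V$. Then
$$
p^{b\kappa}\prod_{k=1}^b([x]-x^{a_k})\,M=0\qquad\text{for all }x\in1+p^t\Z_p.
$$
\end{proposition}

\begin{proof}
For some stable lattice $T$ we have
$M\subset V/T\subset(V\otimes\Cp)/(T\otimes\cO_{\Cp})$. Choose a stable flag in
$V\otimes\Cp$ with graded pieces $\Cp(a_k)$. Its members meet $T\otimes\cO_{\Cp}$
in direct summands. So the induced filtration on the quotient has graded pieces
$(\Cp/\lambda_k\cO_{\Cp})(a_k)$ with $\lambda_k\in\Cp^\times$. Suppose that a
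submodule $M'$ of $M$ lies in the $k$-th step. By Lemma \ref{key} for $M'(-a_k)$,
the submodule $p^\kappa([x]-x^{a_k})M'$ lies in the $(k-1)$-st step. We apply this
$b$ times.
\end{proof}

For large $p$ we must remove the factor $p^{b\kappa}$ and also control the tame
part of $\Gamma_F$. Part (1) of the next lemma is a case of Caruso's theorem on
tame inertia weights \cite{Ca}. The uniqueness argument in the proof is modeled on
Raynaud's for finite flat group schemes.

\begin{lemma}\label{rankone}
Let $V$ be a semi-stable representation of $G_F$ with weights in $[0,r]$, where
$r\ge1$ and $er<p-1$. Let $M=(\Z/p^n\Z)(\psi)$, $n\ge1$, be a cyclotomic torsion
subquotient of $V$.

\noindent{\rm (1)} We have $\psi^e\equiv\chi^a\bmod p$ for some $0\le a\le er$.

\noindent{\rm (2)} If $n\ge3r$, then $\psi\equiv\chi^a\bmod p^2$ for some
$0\le a\le r$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $F$ with minimal polynomial $E(u)$ over $F_0$. Let
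$F'/F$ be generated by a compatible system of $p$-power roots of $\pi$. Since $p$
is odd, $F'\cap F_\infty=F$. So it suffices to prove the congruences on $G_{F'}$.

Put $\fS=W[\![u]\!]$ with $\varphi(u)=u^p$. Let $D(-)$ be Fontaine's
anti-equivalence from $\Z_p$-representations of $G_{F'}$ to \'etale
$\varphi$-modules. A $\varphi$-module over $\fS$ has {\it height $\le r$} if $E^r$
kills the cokernel of $1\otimes\varphi$. By Kisin \cite[\S2.1]{Ki}, for each stable
lattice $T'\subset V$, the module $D(T')$ comes from a finite free $\fS$-module
$\mathfrak M$ of height $\le r$. The character $\chi$ corresponds to
$\varphi(z)=Ez$, up to a unit of $\fS$. Such units do not matter: the residue field
is algebraically closed, so each of them has the form $\varphi(y)/y$.

Write $M$ as a quotient of $T'/p^nT'$ and put
$\fN=D(M)\cap(\mathfrak M/p^n\mathfrak M)$. In a short exact sequence of
$u$-torsion free $\varphi$-modules which become \'etale after inverting $u$, the
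maps $1\otimes\varphi$ are injective. By the snake lemma, height $\le r$ passes
from the middle term to the outer terms. Thus $\fN$ has height $\le r$, and so do
the lattices $p^{i-1}(\fN[p^i])$, $1\le i\le n$, in the line $D(M)[p]$.

This line contains only one lattice of height $\le r$. Indeed, if
$\varphi(z)=u^sz$, then $\varphi(u^kz)=u^{s+(p-1)k}\cdot u^kz$, and at most one of
the exponents $s+(p-1)k$ lies in $[0,er]$. So our $n$ lattices coincide, and $\fN$
is free of rank one over $\fS/p^n\fS$. By Weierstrass preparation it has a
generator $z$ with $\varphi(z)=fz$, where $f\in W[u]$ is a distinguished polynomial
of degree $s\le er$ and $E^r\in(f,p^n)$. We have $f^e\equiv u^{es}\equiv E^s\bmod p$,
which gives (1).

If $n\ge3r$, every root $\rho$ of $f$ satisfies $v_p(E(\rho))\ge3$. As $p\nmid e$,
the differences of distinct roots of $E$ have valuation $1/e$. Hence there is a
unique root $\pi'$ of $E$ with $v_p(\rho-\pi')>2$. By Galois conjugation, all roots
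of $E$ arise from the same number $a=s/e$ of roots of $f$. Thus
$f\equiv E^a\bmod p^2$, which gives (2).
\end{proof}

\begin{proposition}\label{large}
Let $V$ be a $b$-dimensional semi-stable representation of $G_F$ with weights in
$[0,r]$, where $r\ge1$ and $p>\mathrm{Max}\{b,er\}+1$. Let $M$ be a cyclotomic
torsion subquotient of $V$. Then
$$
\prod_{a=0}^{er}([x]^e-x^a)^{8rb^2}\,M=0\qquad\text{for all }x\in\Gamma_F.
$$
\end{proposition}

\begin{proof}
Here $t=1$, $\kappa=5$ and $\Gamma_F=\Delta\times(1+p\Z_p)$ with
$\Delta\subset\mu_{p-1}$. We may assume that $\Delta$ acts on $M$ through one
character $\eta$. Put $Q=\prod_{a=0}^{er}([x]^e-x^a)$. All simple subquotients of
$M$ are isomorphic to $\mathbb F_p(\eta)$, and $Q$ kills them by
Lemma \ref{rankone} (1). So $Q^{bk}$ kills every subquotient of $M$ which is killed
by $p^k$. In particular, $Q^{5b^2}M\subset p^{5b}M$.

We apply Proposition \ref{HT} to the element $1+p$. It gives a filtration of
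$p^{5b}M$ with $b$ graded pieces. On the $k$-th piece $\Gamma_F$ acts through the
character $\psi_k$ which is $\eta$ on $\Delta$ and $y\mapsto y^{a_k}$ on $1+p\Z_p$.
Suppose that this piece has an element of order $p^{3r}$. Then
$\psi_k\equiv\chi^a\bmod p^2$ with $0\le a\le r$, by Lemma \ref{rankone} (2). This
forces $a=a_k$ and $\psi_k=\chi^{a}$, so $Q$ kills the piece. Otherwise $Q^{3rb}$
kills it. Since $5b^2+3rb^2\le8rb^2$, we are done.
\end{proof}

We also recall a standard bound for formal groups.

\begin{lemma}\label{formal}
If a commutative formal Lie group over $\cO_F$ has an $\cO_F$-point of order
$p^n$, then $p^n\le2e$.
\end{lemma}

\begin{proof}
Let $\nu(z)$ be the least valuation of a coordinate of $z$. We have
$[p](X)\equiv pX$ modulo $p(X)^2+(X)^p$. So a non-zero torsion point satisfies
$\nu(z)\le1/(p-1)$ and $\nu(pz)\ge p\nu(z)$. As $\nu(z)\ge1/e$, we get
$p^{n-1}/e\le1/(p-1)$ if $n\ge 1$.
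\end{proof}

\section{Proof of main theorems}

Let $b,r,m\ge1$. We say that a $b$-dimensional $\Q_p$-representation $V$ of $G_K$
is {\it of type $(b,r,m)$} if the following hold.
\begin{itemize}
\item[(a)] For every finite place $w\nmid p$ and every $\sigma\in I_w$, the element
$\sigma^m$ acts unipotently on $V$.
\item[(b)] For every $w\mid p$, there is a finite extension of $K_w$, of
ramification index at most $m$, over which $V$ is semi-stable with weights in
$[0,r]$.
\end{itemize}
These conditions are preserved by finite extensions of $K$.

\begin{lemma}\label{type}
{\rm (1)} For a $g$-dimensional abelian variety $A$, the representation $V_p(A)$ is
of type $(2g,1,m_g)$, where $m_g:=\sharp GL_{2g}(\Z/12\Z)$.

\noindent
{\rm (2)} For $X$ and $i$ as in Theorem \ref{MT:coh}, the representation
$H^i(X_{\overline K},\Q_p(i))$ is zero or of type $(b,i,m)$, with $b$ and $m$
independent of $p$ and bounded in terms of $n$ and $\delta$.
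\end{lemma}

\begin{proof}
(1) By Raynaud's criterion \cite[Proposition 4.7]{Gr}, $A$ has semi-stable
reduction everywhere over $K(A[12])$.

(2) Smooth complex projective varieties of given dimension and degree have finitely
many topological types. So the Betti numbers of $X$ and of its smooth linear
sections are bounded. Fix a finite place $w$. Let $\mathcal H^k(X)$ be the
Weil--Deligne representation at $w$ attached to $H^k(X_{\overline K},\Q_p)$. It
exists by Grothendieck's theorem if $w\nmid p$ and by potential semi-stability if
$w\mid p$. The group $I_w$ acts on it through a finite quotient. It suffices to
bound the order of this quotient, and by duality we may assume $k\le n$. We use
induction on $k$, the case $k=0$ being trivial.

Let $Y\subset X$ be a smooth linear section of dimension $k$. Then
$\mathcal H^k(X)\subset\mathcal H^k(Y)$, and
$\mathcal H^{k'}(X)=\mathcal H^{k'}(Y)$ for $k'<k$. By induction and duality, a
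subgroup $I'\subset I_w$ of bounded index acts trivially on $\mathcal H^{k'}(Y)$
for all $k'\ne k$. Ochiai \cite{Oc} proved, both for $w\nmid p$ and for $w\mid p$,
that the alternating sum of the traces of an element of $I_w$ on the
$\mathcal H^{k'}(Y)$ is an integer. So the image $G$ of $I'$ in
$GL(\mathcal H^k(Y))$ has integer traces. Put $\beta=\dim\mathcal H^k(Y)$. The
virtual character $\prod_{a=-\beta}^{\beta-1}(\mathrm{Tr}-a)$ of $G$ vanishes away
from the identity, where its value is $(2\beta)!$. Hence $\sharp G$ divides
$(2\beta)!$ (this is Blichfeldt's argument).
\end{proof}

\begin{lemma}\label{ring}
Let $M$ be a finite abelian $p$-group with $b$ generators and $\cR$ a commutative
subring of $\mathrm{End}(M)$.

\noindent{\rm (1)} If an ideal $I$ of $\cR$ is generated by elements $y$ with
$y^b=0$, then $I^{b^3}=0$.

\noindent{\rm (2)} For any subgroup $H$ of $\cR^\times$ and any $k\ge1$, we have
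$[H:H^k]\le(p^2k)^{b^2}$.
\end{lemma}

\begin{proof}
Every additive subgroup of $\mathrm{End}(M)$ has $b^2$ generators. By Nakayama's
lemma, $I$ is therefore generated by at most $b^2$ of the given elements, and (1)
follows. For (2), note that $[H:H^k]=\sharp H[k]\le\sharp\cR^\times[k]$. The
subgroup $1+p^2\cR$ of $\cR^\times$ has index at most $p^{2b^2}$. It has $b^2$
generators, being the image of $\cR$ under $y\mapsto\exp(p^2y)$.
\end{proof}

\subsection{Special cases: the cyclotomic extension}

We regard $\Gamma:=\mathrm{Gal}(K^{\cyc}/K)$ as a subgroup of
$\widehat\Z^\times=\prod_s\Z_s^\times$. Its index divides $d=[K:\Q]$. The next
lemma is the reason why no class number appears in our bounds.

\begin{lemma}\label{ideal}
Let $V$ be of type $(b,r,m)$ and let $M$ be a torsion subquotient of $V$ fixed by
$G_{K^{\cyc}}$. Let $\cR\subset\mathrm{End}(M)$ be the subring generated by
$\Gamma$. Then $\cR$ has an ideal $I$ with $I^{b^3}=0$ and with the following
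property. If $y\in\widehat\Z^\times$ has trivial $p$-component, then $y^{dm}$ lies
in $\Gamma$ and its image in $\cR$ is $1$ modulo $I$.
\end{lemma}

\begin{proof}
Let $I$ be generated by the $\sigma^m-1$ with $\sigma\in I_w$ and $w\nmid p$. Then
$I^{b^3}=0$ by (a) and Lemma \ref{ring}. By continuity we may assume
$y\in\Z_s^\times$ for one prime $s\ne p$. For $w\mid s$, let $e_w$ and $f_w$ be the
ramification index and the residue degree. The image of $I_w$ in $\Gamma$ is a
subgroup of $\Z_s^\times$ of index dividing $e_w$. So $y^{e_w}$ is the image of
some $\sigma_w\in I_w$. Since $\sum_{w\mid s}e_wf_w=d$, the element $y^{dm}$ is the
image of $\prod_{w\mid s}(\sigma_w^m)^{f_w}$.
\end{proof}

Let $q$ be a prime power. We call a monic $P\in\Z[X]$ of degree $b$
{\it admissible} for $(q,r)$ if, for every complex root $\alpha$, the number
$\alpha/q^{r/2}$ has absolute value $1$ and is not a root of unity. For $c\ge1$ we
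set
$$
Q_c:=\prod_{a=0}^{cr}(X^c-q^a),\qquad R_c:=|\mathrm{Res}(P,Q_c)|.
$$
The integer $R_c$ lies in the ideal $(P,Q_c)$ of $\Z[X]$. If $P$ is admissible,
then $1\le R_c\le(2q^{cr})^{b(cr+1)}$.

\begin{theorem}\label{cyc}
Let $P$ be admissible for $(q,r)$ and let $D\ge1$. Put
$p_0:=\mathrm{Max}\{b,Dmr\}+1$, $c_0:=4bp_0(Dm)^2$ and
$$
N:=\Bigl((p_0!)^{6b}\prod_{c=1}^{c_0}R_c^{\,8rb^2}\Bigr)^{b^3}.
$$
Let $K$ have degree $d\le D$, let $p\nmid q$, and let $V$ be a
$\Q_p$-representation of $G_K$ of type $(b,r,m)$. Suppose that some $\phi\in G_K$
satisfies $\chi(\phi)=q$ and $P(\phi)V=0$. Then $N$ kills every torsion subquotient
$M$ of $V$ which is fixed by $G_{K^{\cyc}}$.
\end{theorem}

Note that $N$ is independent of $p$, $K$ and $V$. We have $N\le q^C$ with $C$
polynomial in $b$, $r$, $m$ and $D$.

\begin{proof}
By (b), we can choose a field $F$ as in Section 2 which contains a completion of
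$K$ above $p$, has $e\le Dm$, and over which $V$ is semi-stable. Then $M$ is a
cyclotomic $G_F$-module, and $[x]$ is the action of $x\in\Gamma_F\subset\Gamma$.
Let $I$ be as in Lemma \ref{ideal}. If $dm$ divides $c$ and $q^c\in\Gamma_F$, the
lemma gives
\begin{equation}\label{frob}
\phi^c\equiv[q^c]\pmod I.
\end{equation}

Suppose $p>p_0$. We apply Proposition \ref{large} with $x=q^{edm}$ and put
$c=e^2dm\le c_0$. By \eqref{frob} we get $Q_c(\phi)^{8rb^2}\in I$. As $P(\phi)=0$,
it follows that $R_c^{8rb^2}\in I$.

Suppose $p\le p_0$. We put $c=dm(p-1)p^{t-1}\le c_0$ and apply
Proposition \ref{HT} with $x=q^c$. We get $p^{b\kappa}Q_c(\phi)^b\in I$, and so
$p^{b\kappa}R_c^b\in I$. Here $p^\kappa$ divides $(p_0!)^6$.

In both cases $I^{b^3}=0$ implies $NM=0$.
\end{proof}

Next we treat the prime dividing $q$.

\begin{lemma}\label{unr}
Let $V$ and $M$ be as in Lemma \ref{ideal}. Let $v\mid p$, and let $k/K_v$ be a
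finite extension with residue field $\mathbb F_q$ and absolute ramification index
$e$. Let $P$ be admissible for $(q,r)$ and let $0\le a\le r$. Let $M'$ be a
$G_k$-subquotient of $M$ such that $M'(-a)$ is unramified and killed by
$P(q^a\Frob)$, where $\Frob$ is the arithmetic Frobenius. Then $R_{edm}^{\,b^3}$
kills $M'$.
\end{lemma}

\begin{proof}
The image under $\chi$ of the inertia group of $k$ contains all $e$-th powers. So
$\Frob^e$ has a lift $\phi_1\in G_k$ with $\chi(\phi_1)=1$. By Lemma \ref{ideal},
$(\phi_1^{dm}-1)^{b^3}M=0$. Put $c=edm$. The operator $Y=q^a\Frob$ on $M'(-a)$ then
satisfies $(Y^c-q^{ac})^{b^3}=0$ and $P(Y)=0$. The lemma follows.
\end{proof}

\begin{proposition}\label{ell}
Let $A$ and $v$ be as in Theorem \ref{MT} and let $v\mid p$. Then
$A(K^{\cyc})[p^\infty]$ has exponent at most $q_v^{C}$, where $C$ depends only on
$g$ and $d$.
\end{proposition}

\begin{proof}
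Put $q=q_v$, $b=2g$ and $m=m_g$. By Serre--Tate \cite[\S2]{ST} (see also
\cite[\S3.2]{Oz}), $A$ has good reduction over a totally ramified extension $k/K_v$
of degree at most $m$. Let $P$ be the Frobenius polynomial of the reduction. By
Tate's isogeny theorem, our hypothesis on $v$ says that $P$ is admissible for
$(q,1)$.

Let $\cG^{\mathrm{mult}}\subset\cG^0\subset\cG$ be the multiplicative and the
connected part of the $p$-divisible group $\cG$ of $A$ over $\cO_k$. They induce a
filtration $M^{\mathrm{mult}}\subset M^0\subset M$ on $M=A(K^{\cyc})[p^n]$.
Lemma \ref{unr} applies to $M/M^0$ with $a=0$ and to $M^{\mathrm{mult}}$ with
$a=1$.

It remains to treat $M'=M^0/M^{\mathrm{mult}}$. It lies in
$\cG'=\cG^0/\cG^{\mathrm{mult}}$, which is connected and has connected dual. Let
$F$ be the completion of $k^{\mathrm{ur}}$, so that $e\le dm$, and put
$F_t=F(\mu_{p^t})$. By Proposition \ref{HT} with $x=1+p^t$, the module
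$p^{b\kappa}M'$ has a filtration with $b$ graded pieces, on each of which $G_{F_t}$
acts trivially or through $\chi$. Each piece is the kernel of an isogeny between
$p$-divisible groups isogenous to $\cG'$. So either it or its Cartier dual consists
of $\cO_{F_t}$-points of a formal Lie group. By Lemma \ref{formal} its exponent is
at most $2ep^t\le8pbe^2$. Hence $M'$ has exponent at most $(8be^3p^6)^b$. Since
$p\le q$ and our bounds are independent of $n$, the proposition follows.
\end{proof}

\subsection{General cases}

We pass to $K^{\Kum}$ by means of the conjugation action of $\Gamma$ on the Kummer
group, which was also used in \cite{KT} and \cite{Oz}.

\begin{proposition}\label{Kummer}
There are positive integers $N_0$ and $D_0$, depending only on $b$ and $d$, with
the following property. Let $p$ be any prime. Let $M$ be a finite
$\Z_p[G_K]$-module with $b$ generators over $\Z_p$ which is fixed by
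$G_{K^{\Kum}}$. Then there are an extension $K'/K$ of degree at most $D_0$ and a
$G_K$-stable filtration of $N_0M$ of length at most $b^3$ whose graded pieces are
fixed by $G_{K'^{\,\cyc}}$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $b$ and $d$. Let $H$ be the
image of $G_{K^{\cyc}}$ in $\mathrm{Aut}(M)$. It is abelian, and conjugation by a
lift of $\gamma\in\Gamma$ acts on it by $\tau\mapsto\tau^\gamma$. Write
$H=H_p\times H'$, where $H_p$ is the $p$-part.

{\bf Step 1.} The group $H'$ acts faithfully on $M/pM$. Suppose that $\tau\in H'$
has an eigenvalue $\zeta$ of order $n$. Then all $\zeta^\gamma$ with
$\gamma\in\Gamma$ are eigenvalues, so $\sharp(\Z/n\Z)^\times\le bd$. Since $H'$ is
diagonalizable over $\overline{\mathbb F}_p$, its order is bounded.

{\bf Step 2.} Put $x=2^d$ if $p\ne2$ and $x=3^d$ if $p=2$. Set
$\delta_x=\prod_{0\le i<k\le b}(x^k-x^i)$. Let $\tau\in H_p$, $y=\tau-1$ and
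$S=\Z_p[\tau]\subset\mathrm{End}(M)$. Then $y$ is nilpotent, and $S$ has $b$
generators over $\Z_p$. The automorphism $\tau\mapsto\tau^x$ of $S$ therefore
satisfies a monic polynomial $Q\in\Z_p[X]$ of degree $b$. It acts on
$y^iS/y^{i+1}S$ by $x^i$. For $i\le b$, the group $y^bS/y^{b+1}S$ is a quotient of
$y^iS/y^{i+1}S$, so it is killed by $Q(1),Q(x),\dots,Q(x^b)$. By Lagrange
interpolation, $\delta_x$ is an integral linear combination of these numbers. Hence
\begin{equation}\label{nil}
\delta_x\,y^b\in y^{b+1}S.
\end{equation}

If $p\nmid\delta_x$, this gives $y^b=0$, and we put $H_1=H_p$. Otherwise $p$ is
bounded. Since $y^b\in pS$, there is a bounded $h$ such that $y_1:=\tau^{p^h}-1$
lies in $p\delta_xS$. Applying \eqref{nil} to $\tau^{p^h}$, we get
$\delta_xy_1^b\in p\,\delta_xy_1^bS$, and so $\delta_xy_1^b=0$. In this case we put
$H_1=H_p^{p^h}$.

By Step 1 and Lemma \ref{ring} (2), the index $n=[H:H_1]$ is bounded. Put
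$N_0=\delta_{2^d}\delta_{3^d}$. Every $\tau\in H_1$ satisfies $(\tau-1)^b=0$ on
$N_0M$. By Lemma \ref{ring} (1), the powers of the augmentation ideal of $H_1$ give
a filtration of $N_0M$ of length at most $b^3$. It is $G_K$-stable, and $H_1$ acts
trivially on its graded pieces.

{\bf Step 3.} The subgroup $H_1$ cuts out an extension of $K^{\cyc}$ of degree $n$
inside $K^{\Kum}$. By Kummer theory it is generated by at most $n$ elements
$\alpha$, each of which has a power in $K^\times$ and satisfies
$\alpha^n\in K^{\cyc}$. The map $\gamma\mapsto\gamma(\alpha^n)/\alpha^n$ is a
cocycle of $\Gamma$ with values in $\mu_\infty$. Since $\Gamma$ is abelian,
$H^1(\Gamma,\mu_\infty)$ is killed by all $\gamma-1$ (Sah's lemma). So it is killed
by the number $n'$ of roots of unity in $K$, which is bounded. Thus
$\alpha^{nn'}\in\mu_\infty K^\times$. After multiplication by a root of unity,
$\alpha$ has degree at most $nn'$ over $K$. We let $K'$ be the field generated over
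$K$ by these elements.
\end{proof}

\begin{corollary}\label{Kummer2}
Theorem \ref{cyc} holds with $K^{\Kum}$ in place of $K^{\cyc}$, if $N$ is replaced
by a suitable positive integer $N'\le q^C$. Here $N'$ depends only on
$P,q,r,m,D$, and $C$ depends only on $b,r,m,D$.
\end{corollary}

\begin{proof}
Choose $N_0$ and $D_0$ which work for all $d\le D$, and put $k=D_0!$. Then $\phi^k$
lies in $G_{K'}$. The polynomial whose roots are the $k$-th powers of those of $P$
is admissible for $(q^k,r)$. Let $N$ be the integer which Theorem \ref{cyc} attaches
to it for the degree bound $DD_0$. We may take $N'=N_0N^{b^3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Take $k$ and $P$ as in the proof of Proposition \ref{ell}, and let $\phi\in G_k$ be
a Frobenius element. We apply Corollary \ref{Kummer2} to the modules
$A(K^{\Kum})[p^n]$. It gives one integer $N'\le q_v^C$ which kills
$A(K^{\Kum})[p^\infty]$ for all $p\nmid q_v$.

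For $p\mid q_v$, we apply Proposition \ref{Kummer} to $A(K^{\Kum})[p^n]$. Each
graded piece lies in $B(K'^{\,\cyc})$ for some $B$ isogenous to $A$ over $K$. So
Proposition \ref{ell}, applied at a place of $K'$ above $v$, bounds its exponent.

Thus the exponent of $A(K^{\Kum})_{\tor}$ is at most a power of $q_v$ depending
only on $g$ and $d$. The order is at most the $2g$-th power of the exponent. All
constants used are effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:coh}]
There is an exact sequence
$$
0\to H^i(X_{\overline K},\Z_p)\otimes\Q_p/\Z_p\to H^i(X_{\overline K},\Q_p/\Z_p)
\to H^{i+1}(X_{\overline K},\Z_p)_{\tor}\to0.
$$
The product over $p$ of the orders of the last terms depends only on the
topological type of $X$. So it is bounded in terms of $n$ and $\delta$. Tate twists
do not change the invariants under $G_{K^{\Kum}}$. For $p\nmid q_v$, the
characteristic polynomial of the arithmetic Frobenius at $v$ on
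$H^i(X_{\overline K},\Q_p(i))$ lies in $\Z[X]$ and is independent of $p$, by
Deligne's theorem. It is admissible for $(q_v,i)$. We conclude by Lemma \ref{type}
and Corollary \ref{Kummer2}, using $v$ for $p\nmid q_v$ and $v'$ for $p\mid q_v$.
\end{proof}

\begin{remark}\label{exist}
For odd $i$ there are infinitely many admissible places. So Theorems \ref{MT} and
\ref{MT:coh} contain the finiteness theorems over $K^{\cyc}$ and $K^{\Kum}$ for
projective varieties quoted in the Introduction. To see this, put
$V=H^i(X_{\overline K},\Q_p(i))$. Let $k$ be a common multiple of the orders of the
roots of unity of degree at most $\dim V$. Suppose that almost no place is
admissible. By the Chebotarev density theorem,
$\det(\sigma^{2k}-\chi(\sigma)^{ik}\mid V)$ then vanishes on the Zariski closure of
the image of $G_K$ in $GL(V\oplus\Q_p(1))$. Over $\Cp$ this closure contains the
image of the Hodge--Tate cocharacter \cite{Se2}. There the determinant is
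$\prod_a(z^{2ka}-z^{ik})$, where $a$ runs over the weights. This is not identically
zero since $i$ is odd.
\end{remark}

\begin{proof}[Proof of Theorem \ref{MT:p}]
Put $b=2g$ and $m=m_g$. By Proposition \ref{Kummer}, after an extension of $K$ of
bounded degree, it suffices to treat a torsion subquotient $M$ of $V_p(A)$ fixed by
$G_{K^{\cyc}}$. We filter $M$ by the powers of the ideal $I$ of Lemma \ref{ideal},
and so we may assume $IM=0$.

Take $F$ as in the proof of Theorem \ref{cyc}. By Proposition \ref{HT},
$p^{b\kappa}M$ has a $G_K$-stable filtration with $b$ graded pieces, on each of
which $1+p^t\Z_p$ acts trivially or through $\chi$. In the second case we replace
the piece by its Cartier dual. Now $G_K$ acts on each piece through an abelian
group of exponent dividing $dm(p-1)p^{t-1}$. By Lemma \ref{ring} (2), the order of
this group is bounded in terms of $g$, $d$ and $p$. Each piece is a subgroup of an
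abelian variety isogenous to $A$. So it is killed by $p^n$ if $D$ is large enough.
\end{proof}

\section{Definite multiplication and abelian extensions}

\begin{proof}[Proof of Corollary \ref{definite}]
We show that any $v\mid\ell$ satisfies the hypothesis of Theorem \ref{MT}. For
this we may extend $K_v$ and replace $A$ by an isogenous variety. So we assume that
$A$ is semi-stable over $K_v$ and that $\cO_E$ acts on it.

Let $Y$ be the cocharacter group of the torus in the Raynaud extension of $A$. Then
$Y\otimes\Q$ is an $E$-vector space, and $Y\otimes\overline K_v$ embeds
$E$-linearly in $\mathrm{Lie}\,A_{\overline K_v}$. If $Y\ne0$, every embedding of
$E$ occurs in it. Hence $Y=0$, and $A$ has good reduction $\overline A$.

Since $\ell$ splits completely, the missing embedding corresponds to a prime
$\lambda\mid\ell$ of $E$ such that $\overline A[\lambda^\infty]$ has dimension zero,
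that is, it is \'etale. Let $B$ be the sum of the supersingular elliptic curves in
$\overline A_{\overline{\mathbb F}_\ell}$. It is stable under $\cO_E$. The group
$B[\lambda^\infty]$ is both \'etale and connected, hence trivial. But a generator
$\beta$ of a positive power of $\lambda$ has degree
$|\mathrm{Nr}_{E/\Q}(\beta)|^{2\dim B/[E:\Q]}$ on $B$. So $B=0$.
\end{proof}

For the curve $y^s=f(x)$ of the Introduction, the regular differentials are spanned
by the $x^k\,dx/y^i$ with $1\le i<s$ and $0\le k<\lfloor i\deg f/s\rfloor$. The
value $i=1$ does not occur, so the corollary applies with $E=\Q(\mu_s)$.

For Theorem \ref{MT:ab} we descend to $\Q$ by tensor induction. For characters
modulo $p$, this amounts to evaluating them on the principal ideal $\ell\cO_K$, as
in \cite{BD}. Put $T=T_p(A)$ and
$$
T':=\bigotimes_{\tau\in G_{\Q}/G_K}T_p(\tau A),\qquad V':=T'\otimes\Q_p,
$$
with the natural action of $G_{\Q}$.

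\begin{lemma}\label{tensor}
Put $b=2g$. If $p^k$ kills $(V'/T')^{G_{\Q^{\cyc}}}$, then $p^{kb^{b^2}}$ kills
$A(K^{\ab})[p^\infty]$.
\end{lemma}

\begin{proof}
Suppose that $M=A(K^{\ab})[p^n]$ has a point of order $p^n$. The image of
$\Z_p[G_K]$ in $\mathrm{End}(M)$ is commutative and is spanned by at most $b^2$
elements of $G_K$. Let $\cO$ be the ring of integers of a $p$-adic field which
contains the eigenvalues of these elements on $T$. For a finite $\cO$-module $U$,
let $\epsilon(U)$ be the valuation of its annihilator.

If $\prod_{i=1}^b(\sigma-\lambda_i)$ kills $U$, then $U$ has a filtration whose
graded pieces embed in the kernels of the $\sigma-\lambda_i$ on $U$. So one of
these kernels has $\epsilon\ge\epsilon(U)/b$. We start from $M\otimes\cO$ and apply
this to each of our elements in turn. We obtain a submodule with
$\epsilon\ge n/b^{b^2}$ on which $G_K$ acts by scalars.

Hence there is $\varpi\in\cO$ with $v_p(\varpi)\ge n/b^{b^2}$ such that
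$T\otimes\cO/\varpi$ has a $G_K$-stable free direct summand of rank one. The tensor
product of its conjugates is a $G_{\Q}$-stable free direct summand of rank one in
$T'\otimes\cO/\varpi$. By the Kronecker--Weber theorem, it is fixed by
$G_{\Q^{\cyc}}$. So it embeds in $(V'/T')^{G_{\Q^{\cyc}}}\otimes\cO$, and
$v_p(\varpi)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:ab}]
By Lemma \ref{type} (1), the representation $V'$ of $G_{\Q}$ is of type
$$
\bigl((2g)^d,\ d,\ d!\,(dm_g)^d\bigr).
$$
There is an extension $k/\Q_\ell$ of degree at most $(dm_g)^d$ over which all the
$\tau A$ are defined and have good ordinary reduction. Let $\mathbb F_q$ be its
residue field. Let $P\in\Z[X]$ be the monic polynomial whose roots are the products
$\beta=\prod_\tau\alpha_\tau$, where $\alpha_\tau$ runs over the Frobenius
eigenvalues of the reduction of $\tau A$.

Each $\beta$ has complex absolute value $q^{d/2}$. Since the reductions are
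ordinary, $v_\ell(\beta)/v_\ell(q)$ is an integer. As $d$ is odd, $P$ is admissible
for $(q,d)$. So Theorem \ref{cyc} over $\Q$ gives one integer $N\le q^C$ which
kills $(V'/T')^{G_{\Q^{\cyc}}}$ for all $p\ne\ell$.

Let $p=\ell$. The connected-\'etale sequences give a $G_k$-stable filtration of
$V'$ with graded pieces $U_a(a)$, $0\le a\le d$. Here $U_a$ is unramified and
killed by $P(q^a\Frob)$. We apply Lemma \ref{unr} to the $d+1$ pieces of the induced
filtration on $(V'/T')^{G_{\Q^{\cyc}}}[p^n]$. It bounds the exponent of this group
by a power of $q$ which depends only on $g$ and $d$.

Lemma \ref{tensor} now gives the bound for $A(K^{\ab})_{\tor}$. Finally, $G_K$ acts
on the kernel of a cyclic isogeny through an abelian group, so this kernel lies in
$A(K^{\ab})$.
\end{proof}

\end{document}
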